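\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\pu}{p_{\mathsf u}}
\newcommand{\ps}{p_{\mathsf s}}
\newcommand{\hp}{\widehat p}
\newcommand{\mix}{\mathsf{mix}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Optimal mixing of random-cluster Glauber dynamics on random regular graphs across the threshold $\ps$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

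\begin{abstract}
Fix $d\ge3$ and $q>2$, and let $\ps=q/(d+q-2)$. Li recently proved that the random-cluster Glauber dynamics on a random $d$-regular graph mixes in $n^{1+o(1)}$ steps for every fixed $p>\ps$. We show that the mixing time is
\[
\Theta(n\log n)+\exp\big\{\Theta\big(n(\ps-p)_+^3\big)\big\},
\]
uniformly for $p$ between a constant below $\ps$ and any constant below $1$. Thus the optimal order $n\log n$ holds above the threshold, at the threshold, and down to a distance of order $(\log n/n)^{1/3}$ below it. The order of this distance is best possible.

For $p\le\ps$ the percolation dominated by the chain has no giant component, so the usual starting point is missing. We replace it by a Hardy inequality, derived from a counting identity for the largest component whose sign changes at $q=2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The random-cluster model on a finite graph $G=(V,E)$, with parameters $p\in(0,1)$ and $q\ge1$, gives a set $A\subseteq E$ the probability
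\[
\mu(A)\propto p^{|A|}(1-p)^{|E\setminus A|}q^{c(A)},
\]
where $c(A)$ is the number of components of $(V,A)$. For integer $q$ it is the edge representation of the ferromagnetic Potts model \cite{Gri06}. Call $e$ a \emph{cut edge} if its endpoints are not connected in $A\setminus\{e\}$. A step of the \emph{random-cluster dynamics} selects a uniform edge $e$ and resamples it, making it present with probability
\[
\theta_e(A)=\begin{cases}\hp:=\dfrac{p}{p+q(1-p)},&e\text{ is a cut edge},\\ p,&\text{otherwise}.\end{cases}
\]
Let $T_\mix(G,p,q)$ be the least number of steps after which the chain is within total variation distance $1/4$ of $\mu$ from every initial state.

We take $G$ from the uniform distribution $\mathcal G_d(n)$ on simple $d$-regular graphs with $n$ vertices. For $q>2$ the dynamics is governed by two thresholds of the wired tree, found by H\"aggstr\"om \cite{Hag96}: an implicit one, $\pu$, and the larger value
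\[
\ps=\frac q{d+q-2},\qquad\text{at which }(d-1)\hp=1 .
\]
The mixing time is $\Theta(n\log n)$ for $p<\pu$ \cite{BG21} and exponential for fixed $p\in(\pu,\ps)$; see \cite{COGG23,BBC23}. For fixed $p>\ps$, Blanca, Gheissari, Park and Zhang \cite{BGPZ26} obtained the bound $n^{1+o(1)}$ when $q\ge C\log d$, and Li \cite{Li26} extended it to all $q>2$. Both proofs use that percolation with parameter $\hp$ is supercritical, so neither applies at $\ps$. Galanis and \v Stefankovi\v c \cite{GS26} proved convergence in $n^{3/2+o(1)}$ steps on a range of $p$ containing $\ps$, for the chain started from $E$. At $\ps$, however, the difficult initial state is $\emptyset$. On the complete graph, the cluster dynamics are known to be fast at the analogous threshold \cite{BS15,GSV19}.

We determine the worst-case mixing time on both sides of $\ps$.

\begin{thm}\label{thm:main}
Fix an integer $d\ge3$, a real $q>2$, and $p_1\in(\ps,1)$. There are $\eta,c,C>0$ such that for every sequence $p=p(n)\in[\ps-\eta,p_1]$, with probability $1-o(1)$ over $G\sim\mathcal G_d(n)$,
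\[
c\,n\log n+e^{cn(\ps-p)_+^3}\ \le\ T_\mix(G,p,q)\ \le\ C\,n\log n+e^{Cn(\ps-p)_+^3}.
\]
\end{thm}

In particular, $T_\mix=\Theta(n\log n)$ for every fixed $p\in[\ps,1)$. At $p=\ps-x(\log n/n)^{1/3}$ the same holds for small $x>0$, while $T_\mix$ exceeds any prescribed power of $n$ for large $x$. We do not identify the constants, and we do not address cutoff.

\subsection{Notation}

Put $b=d-1$ and $m=dn/2$. We identify $A$ with the graph $(V,A)$ and call its edges open. The size $|T|$ of a subgraph or component $T$ is its number of vertices. Let $\cC(A)$ be the largest component, with ties broken by the smallest label, and let $s(A)=|\cC(A)|$. The cycle rank $\cyc(A)=|A|-n+c(A)$ is increasing in $A$. If $\pi$ denotes bond percolation with parameter $\hp$, then $\mu$ is proportional to the finite measure
\[
\mu^*(A)=\pi(A)\,q^{\cyc(A)}\ \ge\ \pi(A).
\]
We also set
\[
\eps=(1-b\hp)_+\asymp(\ps-p)_+,\qquad \Lambda=n\eps^3,\qquad K=\log\log\log n .
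\]
Constants $c,C>0$ may change from line to line and never depend on $n$ or $p$. We take $n$ large throughout. A statement holds for \emph{typical} $G$ if it has probability $1-o(1)$ under $\mathcal G_d(n)$.

\section{Heuristics and proof overview}

We work in continuous time. Each edge $e$ has a rate-one clock. When it rings, a uniform variable $U\in[0,1]$ is drawn, and $e$ is open afterwards exactly when $U\le\theta_e$. This couples all initial states and all values of $p$ monotonically. Let $X_t^-\subseteq X_t\subseteq X_t^+$ be the chains started from $\emptyset$, from $\mu$ and from $E$. The law of $X_t^-$ increases stochastically with $t$ and that of $X_t^+$ decreases. Hence
\[
D_t=\Eb|X_t^+\setminus X_t^-|
\]
is nonincreasing. We often use the \emph{censoring inequality} \cite[Theorem~1.1]{PW13}: suppressing updates according to a deterministic schedule makes $X_t^+$ stochastically larger and $X_t^-$ stochastically smaller.

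\subsection{Creating a giant component}

Consider a component with $s$ vertices and $s-1+k$ open edges. Suppose that $\iota$ closed edges have both endpoints in it and $z$ closed edges leave it. Since $ds=2(s-1+k)+2\iota+z$,
\begin{equation}\label{eq:identity}
\hp\,(z+q\iota)-(1-\hp)(s-1+k)=(b\hp-1)s+(1+\hp)(1-k)+(q-2)\hp\,\iota .
\end{equation}
The left side is the divergence, with respect to $\mu^*$, of a flow that adds edges to the component. For the largest component one expects $\iota\asymp s^2/n$ and $k\lesssim s^3/n^2$. As $q>2$, the divergence is then positive when $\max(\eps n,n^{2/3})\ll s\ll n$. This gives a Hardy inequality, which forces the chain out of that range of sizes.

Percolation has a component of size of order $\eps n$ with probability $e^{-O(\Lambda)}$. Large components are also renewed polynomially often per unit time, as Roberts and \c Seng\"ul \cite{RS18} showed for the dynamical Erd\H os--R\'enyi graph. So a barrier $\Lambda\le c\log n$ should cause no delay. Section~\ref{sec:escape} proves the following.

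\begin{prop}\label{prop:escape}
There are $\eta_1,\delta_0,c,C>0$ such that for $p\in[\ps-\eta_1,p_1]$ and typical $G$:
\begin{itemize}
\item[(1)] $\Pb(\cyc(X_t^-)\ge\delta_0n)\ge1-n^{-100}$ for all $t\ge t_0:=C\log n+n^{-1}e^{C\Lambda}$;
\item[(2)] $T_\mix\ge e^{c\Lambda}$ if $\Lambda\ge C\log n$.
\end{itemize}
\end{prop}

\subsection{A contraction argument at bounded scale}

As in \cite{MS13,Li26}, we then censor to balls and bound new disagreements by old ones. Li uses balls of logarithmic radius, which accounts for his factor $n^{o(1)}$. Our balls have bounded radius, so a positive fraction of them have a poorly connected boundary. We show that such a boundary is repaired from a larger ball, with a failure probability that decreases doubly exponentially along a sequence of scales. This gives a renewal inequality, and Section~\ref{sec:contraction} deduces the following from it.

\begin{prop}\label{prop:contraction}
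There are $\eta\in(0,\eta_1)$ and $C>0$ such that for $p\in[\ps-\eta,p_1]$ and typical $G$, we have $D_t\le CK$ for all $t\ge t_0+C\log n$.
\end{prop}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Propositions~\ref{prop:escape} and~\ref{prop:contraction}]
Put $K'=CK$ and $h=1/(40K')$. Take $t\ge t_0+C\log n$, let $S=X_t^+\setminus X_t^-$, and suppose $\Pb(S\ne\emptyset)\ge1/5$. During $[t,t+h]$ the expected number of rings at disagreeing edges is at most $K'h$. Only such rings destroy disagreements, and $D_t$ is nonincreasing, so the expected number of disagreements created is also at most $K'h$. Hence, with probability at least $1/20$, we have $1\le|S|\le10K'$, no edge of $S$ rings, and no disagreement is created.

Now resample the clocks and uniform variables of $S$ on this interval. With conditional probability at least $((1-p)he^{-h})^{10K'}$, each edge of $S$ rings once, with $U>p$. These updates leave the lower chain unchanged. They can only lower the upper chain, and they close $S$ in it, so the chains coalesce. Thus $\Pb(X_t^+\ne X_t^-)$ drops by $e^{-CK\log K}$ in time $h$ for as long as it is at least $1/5$. It falls below $1/5$ after a further time $o(\log n)$. Counting updates gives $T_\mix\le Cn(t_0+\log n)$, which is the upper bound.

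For the lower bound, by Proposition~\ref{prop:escape}(2) it suffices to show $T_\mix>N:=\lfloor\frac m4\log n\rfloor$. We use a dichotomy from \cite{DP11}. If $T_\mix\le N$, the relaxation time is $O(N)$, so $\operatorname{Var}_\mu|A|=O(n\log n)$ by the Poincar\'e inequality. With high probability, at least $cn^{3/4}$ edges are not selected in the first $N$ steps. The state of the stationary chain is independent of the selected edges, and its closed edges dominate percolation with parameter $1-p$. So with high probability the chain from $E$ has $cn^{3/4}$ more open edges than the stationary one. By Chebyshev's inequality this contradicts $T_\mix\le N$.
\end{proof}

\section{Structure of random regular graphs}

The configuration model is simple with probability bounded away from zero, so we may prove typicality in that model.

\begin{prop}\label{prop:graph}
A typical $G$ has the following properties.
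\begin{itemize}
\item[(G1)] A subgraph with $x\le n/2$ vertices has at most $x+Cx/\log(n/x)$ edges.
\item[(G2)] For $\ell\le\sqrt{\log n}$, there are at most $Kd^\ell$ cycles of length at most $\ell$.
\item[(G3)] The transition matrix $B$ of the nonbacktracking walk on directed edges satisfies $\|B^rf\|_2\le\rho_r\|f\|_2$ for all $f$ of mean zero. Here $\rho_r$ depends only on $d$ and $r$, and $\rho_r\to0$.
\end{itemize}
\end{prop}
\begin{proof}
Property (G1) is trivial for $x\ge cn$. For $x\le cn$, the expected number of $x$-sets spanning $x+j$ edges is at most $\binom nx(Cx/n)^{x+j}\le C^x(x/n)^{j/2}$. If $j$ is an integer exceeding $C'x/\log(n/x)$ and $C'$ is large, this is at most $2^{-x}(x/n)^{1/4}$, which sums to $o(1)$.

The expected number of $\ell$-cycles is $O(b^\ell)$. Markov's inequality, applied to the sum of the cycle counts with weights $d^{-\ell}$, gives (G2).

By \cite{Fri08}, all nontrivial adjacency eigenvalues $\lambda$ satisfy $|\lambda|\le2\sqrt b+o(1)$. By \cite[Proposition~3.1]{LP16}, on functions of mean zero $bB$ is unitarily similar to a block diagonal matrix. Its blocks are $\pm1$ or triangular $2\times2$ blocks with bounded entries, whose eigenvalues solve $\theta^2-\lambda\theta+b=0$. These have modulus bounded away from $b$, which gives (G3).
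\end{proof}

For the rest of this section let $\frac1{2b}\le\hp\le\frac1b$. Comparison with a branching process shows that for $\eps>0$ the component $T_v$ of any vertex satisfies
\begin{equation}\label{eq:subcritical}
\pi(|T_v|\ge x)\le Ce^{-c\eps^2x},\qquad \pi[|T_v|]\le C/\eps .
\end{equation}
Let $\mathbf P$ and $\mathbf E$ refer to the joint law of the configuration model and $A\sim\pi$. Given the open edges, the closed half-edges are matched uniformly.

We explore components as in \cite{NP10}. A half-edge is \emph{active} if it is unpaired and belongs to the current component. Step $i$ pairs one active half-edge and reveals the state $\omega_i\in\{0,1\}$ of the new edge. The $\omega_i$ are independent Bernoulli$(\hp)$ variables, independent of the pairing. The number of active half-edges increases by at most $b\omega_i-1$.

\begin{lemma}\label{lem:perc}
\begin{itemize}
\item[(1)] Let a vertex set $U$ be determined by the open edges and independent randomness, and let it carry $h$ closed half-edges. Given these data, $U$ spans at least $ch^2/n$ closed edges, except with probability $Ce^{-ch^2/n}$.
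\item[(2)] For each $\lambda\ge1$ there is $C$ with $\mathbf E[e^{\lambda\cyc(A)};\,s(A)\le x]\le n^Ce^{Cx^3/n^2}$ for all $x$.
\item[(3)] If $\eps n\le M\le cn$ and $M/n^{2/3}\to\infty$, then $\pi(s(A)\ge M)\ge e^{-CM^3/n^2}$ for typical $G$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Pair $\lfloor h/4\rfloor$ of the half-edges in turn. Each finds its partner in $U$ with conditional probability at least $h/(2dn)$. Apply Chernoff's bound.

(2) Let $Y$ be the number of vertices in components of size at least $n^{2/3}$, and let $S$ be the sum of $|T|^3/n^2$ over these components. On $\{s(A)\le x\}$ we have $S\le Yx^2/n^2$. By Cauchy--Schwarz it therefore suffices to prove, for every $\lambda\ge1$ and a suitable $C_\lambda$,
\begin{equation}\label{eq:two-bounds}
\mathbf P(Y\ge y)\le Ce^{-cy^3/n^2},\qquad \mathbf E\,e^{\lambda\cyc(A)-C_\lambda S}\le n^{C}.
\end{equation}

For the first bound we may assume $y\ge Cn^{2/3}$. Let $U$ be the union of the components of $\lceil2n^{1/3}\rceil$ uniform vertices. Given $Y\ge y$, we have $|U|\ge y/2$ with probability at least $1/2$. Let $U$ span $a$ open and $\iota$ closed edges. Exploring $U$ takes $d|U|-a-\iota$ steps, at the end of which
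\[
\textstyle\sum_i(\omega_i-\hp)\ge(1+\hp)(a-|U|)+\hp\,\iota .
\]
Here $a-|U|\ge-3n^{1/3}$. Either $a-|U|\ge|U|/4$, or $U$ carries $|U|/2$ closed half-edges and (1) applies. So if $|U|\in[u,2u)$ with $u\ge y/2$, then outside an event of probability $Ce^{-cu^2/n}$ this martingale reaches $cu^2/n$ within $2du$ steps. By Azuma's inequality that has probability at most $e^{-cu^3/n^2}$. Now sum over dyadic $u$.

For the second bound, write $e^{\lambda\cyc-C_\lambda S}=\prod_T\xi(T)$ as a product over components. Trees have $\xi\le1$, and so do components larger than $n/8$ if $C_\lambda$ is large. The other components can be split into at most eight families, each of total size at most $n/4$. Hence the product is at most $\sum_{\mathcal F}\prod_{T\in\mathcal F}\xi(T)^8$, where $\mathcal F$ runs over families of cyclic components of total size at most $n/4$. Root the members of $\mathcal F$ and explore them one after another. This bounds the expectation by $\sum_j(n\beta)^j/j!$, where $\beta$ bounds the conditional expectation of $\xi(T)^8/|T|$ on the event that the next component $T$ is cyclic and keeps the total size below $n/4$.

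To estimate $\beta$, consider $|T|\in[x,2x)$ with $x$ dyadic. The walk $W_t=d+\sum_{j\le t}(b\omega_j-1)$ must stay positive for $x-2$ steps. Let $i\ge0$ be least such that $W_t\le2^i\sqrt x$ until the walk hits zero or $t=2dx$. Survival with a given $i$ has probability at most $Cx^{-1/2}e^{-c4^i}$. For $i=0$ this is the usual survival estimate. For $i\ge1$, use optional stopping at height $2^{i-2}\sqrt x$ and then Azuma's inequality. Given the $\omega_j$, each step closes a cycle with probability at most $C2^i\sqrt x/n$. So the number $k$ of such steps satisfies $\mathbf E[e^{8\lambda k};k\ge1\mid\omega]\le Cze^{Cz}$ with $z=2^ix^{3/2}/n$. Therefore, for large $C_\lambda$,
\[
n\beta\le C\sum_{x\text{ dyadic}}\ \sum_{i\ge0}2^i\exp\Big\{-c4^i+C2^i\frac{x^{3/2}}n-C_\lambda\frac{x^3}{n^2}\one_{x\ge n^{2/3}}\Big\}\le C\log n .
\]

(3) Explore for $2dM$ steps, restarting at an untouched vertex whenever a component is finished. Except with probability $e^{-cM^2/n}$, at most $CM^2/n$ steps lead to a vertex touched before. By Markov's inequality the same holds under $\pi$ for typical $G$, with a smaller $c$. On this event the number of active half-edges is at least $W_t-CM^2/n$.

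Let $C'$ be large. By the standard lower bound for binomial tails, $W_{dM}\ge2C'M^2/n$ with probability at least $e^{-CM^3/n^2}$. By Kolmogorov's inequality and $\eps M\le M^2/n$, the walk then stays above $C'M^2/n$ until time $2dM$ with probability at least $1/2$. In that case one component takes $dM$ steps, so it has at least $M$ vertices. The error $e^{-cM^2/n}$ is negligible because $M/n$ is small.
\end{proof}

\section{Escape from the disordered phase}\label{sec:escape}

Put $M=C_0\eps n$ and $\cL=\{A:s(A)\ge M\}$, where $C_0$ is large in terms of $d$ and $q$. Lemma~\ref{lem:perc}(3) gives a constant $C_1$ with $\pi(\cL)\ge e^{-C_1\Lambda}$. Set
\[
\eps_*=\Big(\frac{\log n}{10^5C_1n}\Big)^{1/3}.
\]
By monotonicity in $p$, it suffices to prove Proposition~\ref{prop:escape} for $\eps_*\le\eps\le\eps_1$, where the small constant $\eps_1$ is chosen last. We assume this throughout the section. In particular $\log n\le C\Lambda$.

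\subsection{Two spectral inequalities}

For a function $f$ and an edge $e$, write $f_1=f(A\cup\{e\})$ and $f_0=f(A\setminus\{e\})$. The Dirichlet form is $\cE(f)=\sum_e\mu^*[\theta_e(1-\theta_e)(f_1-f_0)^2]$. Let $\lambda(\mathcal S)$ be the minimum of $\cE(f)/\mu^*[f^2]$ over $f$ supported in $\mathcal S$. The semigroup killed on leaving $\mathcal S$ has norm $e^{-\lambda(\mathcal S)t}$ in $L^2(\mu^*)$.

The first inequality is a discrete form of the classical vector field proof of Hardy's inequality. Let $q_e=1$ if $e$ is a cut edge, and $q_e=q$ otherwise.

\begin{lemma}\label{lem:hardy}
Suppose that each weight $w_e\ge0$ is a function of $A\setminus\{e\}$. Then $\cE(f)\ge\mu^*[\mathcal Vf^2]$ for all $f$, where
\[
\mathcal V(A)=\hp\sum_{e\notin A}q_ew_e-(1-\hp)\sum_{e\in A}w_e-q^2\sum_ew_e^2 .
\]
\end{lemma}
\begin{proof}
Fix $e$, condition on the other edges, and put $\theta=\theta_e$ and $v=w_e(1-\hp)/(1-\theta)\le qw_e$. The conditional mean of $v(\theta-\one_{e\in A})f^2$ is
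\[
v\theta(1-\theta)(f_0^2-f_1^2)\le\theta(1-\theta)(f_1-f_0)^2+\tfrac14v^2\big(\theta f_1^2+(1-\theta)f_0^2\big).
\]
Since $v\theta=\hp q_ew_e$ and $v(1-\theta)=(1-\hp)w_e$, summing over $e$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:kill}
For $1\le\Gamma\le n^{1/6}$ and all $f$,
\[
\cE(f)+\Gamma\mu^*[f^2\one_\cL]\ge c\min\{1,\Gamma\pi(\cL)\}\,\mu^*[f^2].
\]
\end{lemma}
\begin{proof}
The best constant on the right is the exponential decay rate of $\Eb\exp\{-\Gamma\int_0^t\one_\cL(X_u)\,du\}$. The chain dominates dynamical percolation with parameter $\hp$, and $\cL$ is increasing. So it suffices to prove the inequality for $\pi$. Its Dirichlet form is $\cE_\pi(f)=\sum_kk\|f^{(k)}\|^2$, where $f^{(k)}$ is the part of $f$ of Fourier degree $k$.

We use the revealment argument of Schramm and Steif \cite{SS10}. Explore the components of $\lceil n^{1/3}\rceil$ uniform vertices, and let $\mathcal F$ be the information obtained. By \eqref{eq:subcritical}, each edge is examined with probability at most $\varrho=Cn^{-1/3}$. Given $\mathcal F$, the Fourier coefficients of $f^{(k)}$ on $k$-sets of unexamined edges are unchanged. Hence $\Eb\operatorname{Var}(f^{(k)}\mid\mathcal F)\ge(1-k\varrho)\|f^{(k)}\|^2$, that is, $\|\Eb(f^{(k)}\mid\mathcal F)\|^2\le k\varrho\|f^{(k)}\|^2$. Treating $k\le n^{1/6}$ and $k>n^{1/6}$ separately gives
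\[
\|\Eb(f-\pi[f]\mid\mathcal F)\|^2\le Cn^{-1/6}\cE_\pi(f).
\]
With probability at least $\pi(\cL)/2$ the exploration finds a component of size at least $M$. Restricting $\Eb(f\mid\mathcal F)$ to this event gives
\[
\pi(\cL)\,\pi[f]^2\le C\pi[f^2\one_\cL]+Cn^{-1/6}\cE_\pi(f).
\]
Together with $\pi[f^2]\le\pi[f]^2+\cE_\pi(f)$, this is the claim.
\end{proof}

\subsection{Regular configurations}

Write $s=s(A)$, and let $\iota$ be the number of closed edges spanned by $\cC(A)$. Call $A$ \emph{regular} if $\cyc(A)\le\delta_1n$ and
\[
\text{(R1)}\quad\cyc(A)\le C_2\max(s,M)^3/n^2,\qquad\qquad\text{(R2)}\quad\iota\ge c_1s^2/n\ \text{ if }s\ge M .
\]
Call $A$ \emph{irregular} if $\cyc(A)\le\delta_1n$ but $A$ is not regular. Let $\Omega$ be the set of regular configurations. The constant $c_1$ comes from Lemma~\ref{lem:perc}(1) and is fixed before $C_0$. We take $C_2$ large and then $\delta_1$ small.

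\begin{lemma}\label{lem:slow}
For typical $G$, the irregular configurations have $\mu^*$-measure at most $e^{-C_2\Lambda/4}$. For $f$ supported in $\Omega$ we have $\cE(f)\ge c\,\mu^*[f^2\one_\cL\,s^3/n^2]$. Consequently,
\begin{equation}\label{eq:eigen}
\lambda(\Omega)\ge ce^{-C_1\Lambda},\qquad\lambda(\Omega\cap\{\cyc\ge k\})\ge ck\quad\text{for }k>C_2M^3/n^2 .
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:perc}(2) with $\lambda=1+\log q$ and sum over $s$. This bounds the expected $\mu^*$-measure of the failure of (R1) by $e^{-C_2\Lambda/2}$. If (R1) holds, $\cyc(A)\le\delta_1n$ and $s\ge M$, then
\begin{equation}\label{eq:few-cycles}
\cyc(A)\le(C_2^2\delta_1)^{1/3}s^2/n .
\end{equation}
So $\cC(A)$ carries at least $s/2$ closed half-edges. Given the open edges, (R2) fails with probability at most $Ce^{-cs^2/n}$. By \eqref{eq:few-cycles}, multiplying by $q^{\cyc(A)}$ only changes $c$. As $M^2/n\ge\Lambda/\eps_1$, Markov's inequality gives the first claim.

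Let $\gamma>0$ be small. Put $w_e=\gamma s(A\cup\{e\})/n$ if
\begin{equation}\label{eq:support}
A\cup\{e\}\in\cL\quad\text{and}\quad e\text{ is an edge of }\cC(A\cup\{e\}),
\end{equation}
and $w_e=0$ otherwise. Every closed edge contributes a nonnegative amount to $\mathcal V$, so $\mathcal V\ge0$ outside $\cL$. Let $A\in\Omega\cap\cL$. The open edges of $\cC(A)$ have weight $\gamma s/n$, and the other open edges have weight zero. Closed edges touching $\cC(A)$ have weight in $[\gamma s/n,2\gamma s/n]$. By \eqref{eq:identity}, (R2), \eqref{eq:few-cycles} and $\eps\le s/(C_0n)$,
\[
\mathcal V(A)\ge\frac{\gamma s}n\big[(q-2)\hp\,\iota-\eps s-2\cyc(A)\big]-C\gamma^2\frac{s^3}{n^2}\ge c\frac{s^3}{n^2}.
\]
Lemma~\ref{lem:hardy} gives the second claim. The bounds \eqref{eq:eigen} follow from it, by Lemma~\ref{lem:kill} with $\Gamma=1$ and by (R1) respectively.
\end{proof}

\subsection{Removing a logarithmic barrier}

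At $\eps=\eps_*$ the first bound in \eqref{eq:eigen} loses a small power of $n$. We recover it with weights that are concentrated on edges far from the leaves.

\begin{lemma}\label{lem:fast}
Let $\eps=\eps_*$. For typical $G$ there is $\Omega'\subseteq\Omega$ with $\mu^*(\Omega\setminus\Omega')\le n^{-200}$ and $\lambda(\Omega')\ge c$.
\end{lemma}
\begin{proof}
Put $\ell=\lfloor n^{0.01}\rfloor$ and $\Gamma=\ell^{0.01}$. Distances are measured in $A$. Let $Z_v$ be the number of vertices at distance $\ell$ from $v$, and let $h_v$ be the number of closed half-edges at $v$. In Steps 1 and 2 we consider only configurations with $\cyc(A)\le\Gamma^2$, and we discard events of $\mathbf P$-probability at most $\exp(-c\ell^{0.1})$. Since $q^{\cyc(A)}\le q^{\Gamma^2}$, the discarded set has $\mu^*$-measure at most $n^{-200}$ for typical $G$. Removing it from $\Omega$ defines $\Omega'$.

\medskip\noindent\textbf{Step 1: the open graph.} We may assume the following.
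\begin{itemize}
\item[(F1)] All components have size at most $n^{0.7}$ and diameter at most $n^{0.4}$.
\item[(F2)] In $A$ and in each $A\setminus\{e\}$, spheres of radius at most $\ell$ have at most $\ell^{1.1}$ vertices.
\item[(F3)] $\big|\sum_vh_vZ_v-(1-\eps)^\ell\sum_vh_v\big|\le n^{0.6}$.
\item[(F4)] $\sum_{v\in\cC(A)}h_vZ_v\ge c\ell s$ if $s\ge n^{2/3}$, where $c$ depends only on $d$.
\end{itemize}
Property (F1) follows from \eqref{eq:subcritical} and by counting open paths. For (F2), generation $k\le\ell$ of the dominating branching process has a bounded exponential moment at $c/\ell$. This follows by iterating $\log\Eb e^{t\,\mathrm{Bin}(b,\hp)}\le t+Ct^2$. By (F1), at most $3\Gamma^2n^{0.4}$ vertices lie on open cycles. So, by (F2), at most $n^{0.43}$ vertices are within distance $\ell$ of an open cycle or of any one given geodesic.

On the set of open graphs satisfying (F2), the sum $\sum h_vZ_v$ is $C\ell^4$-Lipschitz in Hamming distance. Extend it to a Lipschitz function of all open graphs, and apply Azuma's inequality to the pairing and the edge states. Coupling a neighborhood with the tree shows that the mean is $dn(1-\hp)(1-\eps)^\ell+O(\ell^{10})$. As $\sum h_v$ is twice a binomial variable, (F3) follows.

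For (F4), explore a component in rounds. A round explores the first $\ell$ generations behind one active half-edge, and is cut off after $\ell^3$ steps. It adds at most $\ell$ vertices in conditional expectation. Count the triples $(v,x,h)$ in which $v$ and $x$ are found in the round and joined in its exploration tree by a path of length $\ell$, and $h$ is a half-edge at $v$ found to be closed in the round. On the tree their expected number is at least $c\ell^2$, by summing over the depth of the top of the path and the lengths of its two arms. While the component has at most $n^{0.7}$ vertices, a round meets a touched vertex with probability $O(\ell^3n^{-0.3})$, so the same bound holds here. A component of size $s\ge n^{2/3}$ needs $j\ge\sqrt n$ rounds. By Azuma's inequality, $s\le2j\ell$ and there are at least $cj\ell^2$ triples. Each is counted in (F4) unless $v$ is within distance $\ell$ of a cycle, and there are at most $\sqrt n$ such exceptions.

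\medskip\noindent\textbf{Step 2: the closed edges.} Let $s\ge M$ and write $\cC=\cC(A)$. In a connected graph, call a directed edge $x\to y$ \emph{heavy} if, after this edge is deleted, the component of $y$ has at least half of the vertices. Edges on cycles are heavy in both directions. A vertex on no cycle has at most one outgoing heavy edge. Choose $o\in\cC$ such that all bridges directed towards $o$ are heavy; any vertex in a weighted centroid of the tree of $2$-edge-connected components will do. For each $x\in\cC$ fix a geodesic $P_x$ from $x$ to $o$.

Let $\mathcal H$ be the set of closed half-edges, let $\mathcal H_1$ be the set of those at $\cC$, and put $q'=1+q/2\in(2,q)$. For $h\in\mathcal H_1$ at $x$ and $h'\in\mathcal H$ at $v$, define
\[
\xi(h,h')=\begin{cases}Z_v,&v\notin\cC\text{ is at distance}>\ell\text{ from all cycles},\\ q'Z_v/2,&v\in\cC\text{ is at distance}>\ell\text{ from all cycles and from }P_x,\\0,&\text{otherwise}.\end{cases}
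\]
Let $W$ be the sum of $\xi(h,h')$ over $h\in\mathcal H_1$, with $h'$ the partner of $h$. We claim that we may assume
\begin{equation}\label{eq:W}
W\ge(d-2)s+c\ell s^2/n .
\end{equation}
By Step 1 and $s\ge C_0\eps n$, every $h\in\mathcal H_1$ satisfies
\[
|\mathcal H|^{-1}\sum_{h'}\xi(h,h')\ge1-\ell\eps+2c\ell s/n\ge1+c\ell s/n .
\]
Also $|\mathcal H_1|\ge(d-2)s-2\Gamma^2$. Reveal the partners of $\mathcal H_1$ in order, adding both terms at once when a pair lies within $\mathcal H_1$. Stop if the running sum exceeds $ds$, since then \eqref{eq:W} holds.

By Chernoff's bound we may assume $\iota\le Cs^2/n$. At most $\iota$ steps are skipped because their half-edge is already paired, and each would have had mean $O(1)$. At any other step, the partners used so far have total weight at most $ds+C\iota\ell^{1.1}\le Cs$. So the conditional means add up to at least $|\mathcal H_1|(1+c\ell s/n)-Cs^2/n$. The increments are at most $C\ell^{1.1}$, and their conditional variances add up to at most $Cs\ell^{1.1}$. By Freedman's inequality we may assume that the deviation is at most $\ell^{0.6}\sqrt s\le\ell^{0.6}s^2/n$. This proves \eqref{eq:W}.

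\medskip\noindent\textbf{Step 3: the weights.} Suppose \eqref{eq:support} holds. From each vertex of $\cC(A\cup\{e\})$ start a nonbacktracking walk, which chooses uniformly among the available heavy edges and stops if there is none. Let $\chi_e$ be the expected number of walks that follow a geodesic of $A\setminus\{e\}$ for $\ell$ steps and then cross $e$. Put
\[
w_e=\gamma\chi_e\,e^{-\cyc(A\cup\{e\})/\Gamma},\qquad\gamma=n^{-1/3}\ell^{-1/2},
\]
and put $w_e=0$ if \eqref{eq:support} fails. If $\cyc(A)>\Gamma^2$, then $|\mathcal V(A)|\le1/n$. Let $A\in\Omega'$ with $\cyc(A)\le\Gamma^2$. By (F2), $w_e\le2\gamma\ell^{1.1}$, so $\mathcal V(A)\ge0$ if $A\notin\cL$.

Let $A\in\cL$. All open edges use the same $s$ walks, so $\sum_{e\in A}\chi_e\le s$. Consider a closed edge $e=xv$ with half-edges $h\in\mathcal H_1$ and $h'$, and suppose $\xi(h,h')>0$.
\begin{itemize}
\item If $v\notin\cC$, each of the $Z_v$ walks starting at distance $\ell$ from $v$ goes to $v$ and crosses $e$.
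\item If $v\in\cC$, the paths from $v$ to $x$ and to $o$ agree until they leave the $\ell$-ball of $v$. Opening $e$ puts this common segment on a cycle, and the other edges at the ball remain bridges. Each of the $Z_v$ walks moves to the segment, and then with probability $1/2$ follows it to $v$ and crosses $e$.
\end{itemize}
Since $qe^{-1/\Gamma}\ge q'$, we get $\sum_{e\notin A}q_ew_e\ge\gamma e^{-\cyc(A)/\Gamma}W$. The quadratic part of $\mathcal V$ changes each linear term by a relative amount $O(\gamma\ell^{1.1})=o(\ell s/n)$. By \eqref{eq:W} and $(d-2)\hp-(1-\hp)=-\eps$,
\[
\mathcal V(A)\ge c\gamma e^{-\cyc(A)/\Gamma}\ell s^2/n\ge c\ell^{1/2}e^{-\cyc(A)/\Gamma}.
\]
This is at least $\Gamma$ when $\cyc(A)\le\Gamma$. When $\cyc(A)\ge\Gamma$, (R1) gives $s^3/n^2\ge c\Gamma$. Combining Lemmas~\ref{lem:hardy} and~\ref{lem:slow}, for $f$ supported in $\Omega'$ we obtain
\[
\cE(f)\ge c\Gamma\mu^*[f^2\one_\cL]-n^{-1}\mu^*[f^2].
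\]
The choice of $\eps_*$ gives $\Gamma\pi(\cL)\ge1$, so Lemma~\ref{lem:kill} yields $\lambda(\Omega')\ge c$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:escape}}

\begin{proof}[Proof of (1)]
If $\eps=\eps_*$, replace $\Omega$ by $\Omega'$, count the removed configurations as irregular, and let $t_1$ be a large multiple of $\log n$. Otherwise let $t_1=e^{(C_1+1)\Lambda}$. By time $200\log n$ every edge has rung, except with probability $n^{-150}$, and then $X^-$ contains a sample of $\pi$. By monotonicity we may therefore start from $\pi$, and it suffices to treat a single time.

Say that a subprobability measure $\nu$ has \emph{level} $x$ if $\nu\le e^{-x}\mu^*$. The measure $\pi$ has level $0$, and the dynamics preserves levels. We use two facts about a chain started at level $x$.
\begin{itemize}
\item[(a)] It visits a set $\mathcal S$ before time $t$ with probability at most $(1+mt)e^{-x}\mu^*(\mathcal S)$.
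\item[(b)] Kill it on leaving $\mathcal S$, and let $y\le\lambda(\mathcal S)t$. After discarding mass at most $e^{-y}$, its law $\nu'$ at time $t$ has level $x+y$.
\end{itemize}
Fact (a) follows from stationarity of $\mu^*$. Fact (b) follows from $\sum_A\nu'(A)^2/\mu^*(A)\le e^{-x-2y}$ and Markov's inequality.

Put $h=\delta_1/(10d)$. Up to time $t_1+h$, discard paths that visit an irregular configuration or have more than $\delta_1n/5$ rings in some interval $[jh,(j+1)h]$. By (a) and a Poisson tail bound, this costs at most $n^{-150}$.

Consider first the paths that stay in $\Omega$. By (b), at time $t_1/2$ their law has level $C_3\Lambda$, up to mass $e^{-C_3\Lambda}$, where $C_3$ is as large as we wish. Suppose that level $x\ge C_3\Lambda$ has been reached. The set $\{\cyc<x/(2\log q)\}$ has $\mu^*$-measure at most $e^{x/2}$. By (a), it is visited in the next unit of time with probability at most $(1+m)e^{-x/2}$. By (b) and \eqref{eq:eigen}, the other paths reach level $(1+c)x$, up to mass $e^{-cx}$. After $O(\log n)$ repetitions $x/(2\log q)>\delta_1n$, and no path is left. So the chain stays in $\Omega$ until $t_1$ with probability at most $n^{-150}$.

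Every remaining path has a first time $\tau=jh\le t_1$ at which $\cyc\ge\delta_1n/2$. The part with $\tau=0$ has level $cn$ from the start, since $\pi=q^{-\cyc}\mu^*$. If $\tau>0$, the path stays in $\Omega\cap\{\cyc\ge0.3\delta_1n\}$ during $[\tau,\tau+h]$. By (b) and \eqref{eq:eigen}, for each value of $\tau$ this part has level $c_2n$ at time $t_1+h$, up to mass $e^{-c_2n}$. Hence the probability that $\cyc<\delta_0n$ at time $t_1+h$ is at most
\[
2n^{-150}+(t_1/h+1)(1+q^{\delta_0n})e^{-c_2n}.
\]
This is at most $3n^{-150}$ when $\delta_0$ and $\eps_1$ are small.
\end{proof}

\begin{proof}[Proof of (2)]
Let $M'=\alpha\eps n$ with $\alpha>0$ small. By Cauchy--Schwarz, \eqref{eq:subcritical} and Lemma~\ref{lem:perc}(2),
\[
\mathbf E\big[q^{\cyc(A)};\,M'\le s(A)\le2M'\big]\le n^Ce^{-c\alpha\Lambda+C\alpha^3\Lambda}.
\]
So for $\Lambda\ge C\log n$ and typical $G$, we have $\mu^*(M'\le s\le2M')\le e^{-c\Lambda}$. Also $\mu^*(s<M')\ge\pi(s<M')\ge1/2$. One update at most doubles $s$. Hence the discrete chain started from $\mu(\cdot\mid s<M')$ leaves $\{s<M'\}$ within $N$ steps with probability at most $2Ne^{-c\Lambda}$. By (G1) and (G2), $s<M'$ forces $\cyc<\delta_0n$ if $\eps_1$ is small. Letting $t\to\infty$ in (1) gives $\mu(s<M')=o(1)$, and the claim follows.
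\end{proof}

\section{Random-cluster model on trees}

Take a finite rooted tree in which a set $U$ of leaves is wired, that is, identified to a single vertex. Define the \emph{message} $y_v\in[0,\infty]$ as follows: in the model on the subtree of $v$, the vertex $v$ is joined to $U$ with probability $(e^{y_v}-1)/(e^{y_v}+q-1)$. Leaves in $U$ have message $\infty$, and the other leaves have message $0$. The cavity recursion \cite[Section~2]{BGPZ26} reads
\[
y_v=\sum_{w\text{ child of }v}\varphi(y_w),\qquad\varphi(y)=\log\frac{e^y+(q-1)(1-p)}{(1-p)e^y+p+(q-1)(1-p)} .
\]
With $\alpha=(q-1)(1-p)$ and $\beta=q-1+p/(1-p)$,
\[
\varphi'(y)=\frac{(\beta-\alpha)e^y}{(e^y+\alpha)(e^y+\beta)}\in(0,1),\qquad\varphi(0)=0,\qquad\varphi'(0)=\hp .
\]
Since $q>2$, we have $\alpha\beta>1$. So $\varphi$ is strictly convex up to $\frac12\log(\alpha\beta)>0$ and strictly concave afterwards. It is bounded in $y$ and increasing in $p$. At $p=\ps$, therefore, $b\varphi$ has a unique positive fixed point $y_\star$, and $b\varphi(y)>y$ on $(0,y_\star)$.

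\begin{lemma}\label{lem:block}
Let $p=\ps$, and consider the $b$-ary tree of depth $r$. Let $Q(U)$ be the probability that open paths of the tree join the root to two leaves in $U$. There is $u\in(0,1)$, and for each $\kappa\in(0,1)$ there is $u'\in(0,u)$, such that for all large $r$:
\begin{itemize}
\item[(1)] $Q(U)>u'$ whenever $|U|\ge\kappa b^r$;
\item[(2)] $\Eb Q(U)>u$ if $U$ contains each leaf of a given set $L$, $|L|\ge b^r/8$, independently with probability $u'$.
\end{itemize}
\end{lemma}
\begin{proof}
Replacing the leaf messages $\infty$ by $y_\star$ only lowers the other messages. They then lie in $[0,y_\star]$, and each is at least the average over the children. In particular $y_v$ is at least $y_\star$ times the density of $U$ among the leaves below $v$.

For (1), fix $k$ with $b^{-k}\le\kappa/4$. Two vertices at depth $k$ have density at least $\kappa/2$ below them. The paths from the root to them are open with probability at least $\hp^{2k}$. By monotonicity in the boundary condition, $Q(U)\ge\hp^{2k}(c\kappa)^2$.

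For (2), two vertices at depth $5$ have $L$-density at least $1/16$. By the same argument, it suffices to show that such a vertex $v$ has $y_v\ge y_\star/128$ with probability $1-o_r(1)$. At each height in $[r/2,r-6]$, a fraction at least $1/32$ of the descendants of $v$ have $L$-density at least $1/32$. By Chernoff's bound, with probability $1-o_r(1)$ all of these have $U$-density at least $u'/64$, and so have messages at least $u'y_\star/64$.

From one height to the next, the average message increases by the average of $b\varphi(y)-y$. The increases sum to at most $y_\star$, so one of them is $O(1/r)$. But $b\varphi(y)-y$ is bounded away from zero on $[u'y_\star/64,y_\star/2]$. For large $r$, a fraction at least $1/64$ of the messages at that height therefore exceed $y_\star/2$. This gives $y_v\ge y_\star/128$.
\end{proof}

Fix $y_0\in(0,y_\star)$ whose connection probability is at most $u$. In the ball of radius $R>k$ of the $d$-regular tree, call $U$ \emph{$k$-dense} if all messages at depth $k$ are at least $y_0$. The \emph{root events} are the following: a given root edge is open; the root is joined to $U$; a given child of the root is joined to $U$ inside its subtree. Part (2) of the next lemma follows \cite[Lemma~4.3]{Li26}.

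\begin{lemma}\label{lem:influence}
If $p_0<\ps$ is close enough to $\ps$, there is $\sigma<1$ such that, uniformly in $p\in[p_0,p_1]$, in $R$, and in $k$-dense sets $U$:
\begin{itemize}
\item[(1)] as $k\to\infty$, the probability of each root event converges to a positive limit depending only on $p,q,d$;
\item[(2)] adding one leaf to $U$ changes these probabilities by at most $C(\sigma/b)^k$.
\end{itemize}
\end{lemma}
\begin{proof}
These probabilities are smooth functions of the bounded messages at depth one. We have $b\varphi(y_0)>y_0$ for all $p\ge p_0$. By the shape of $\varphi$, the map $b\varphi$ has a unique fixed point above $y_0$, and its slope there is less than one. The iterates of $y_0$ and of $\infty$ converge to this point, uniformly in $p$ by compactness. They enclose the messages, which proves (1).

They also show that $b\varphi'\le\sigma$ on an interval containing all messages at depths $1,\dots,k-C$. Adding a leaf changes the message of its parent by at most $\varphi(\infty)$. Each further step towards the root multiplies the change by at most $1$, and all but $C$ of the last $k$ steps multiply it by at most $\sigma/b$.
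\end{proof}

\section{Contraction of disagreement size}\label{sec:contraction}

A \emph{pruning} $G'$ of $G$ is obtained by deleting one edge from each cycle of length at most $\sqrt{\log n}$. By (G1) and (G2) there are $n^{o(1)}$ such cycles, at mutual distance more than $\sqrt{\log n}$. The estimates below are uniform in the pruning.

\subsection{Repairing a boundary}

The following is a variant of Krivelevich's theorem on locally sparse graphs \cite{Kri18}.

\begin{lemma}\label{lem:expander}
There are $\delta,\gamma>0$ such that if $\cyc(A)\ge\delta_0n$, then $A\cap G'$ has a subgraph $\Xi$ with at least $\delta n$ vertices and minimum degree at least two, in which every set $S$ of at most $|\Xi|/2$ vertices has at least $\gamma|S|$ boundary edges.
\end{lemma}
\begin{proof}
Let $x(S)$ be the number of edges of $A\cap G'$ inside $S$, minus $|S|$. The graph $A\cap G'$ has $o(n)$ cyclic components, so their union has $x\ge\delta_0n/2$. Let $\Xi$ be induced by a minimal nonempty set with $x(S)\ge\frac{\delta_0}4|S|(1+|S|/n)$. By (G1), $|\Xi|\ge\delta n$. By minimality, deleting a vertex lowers $x$, so all degrees are at least two. Again by minimality, any bipartition $S_1,S_2$ of $\Xi$ is crossed by at least $\delta_0|S_1||S_2|/(2n)$ edges.
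\end{proof}

Call a component \emph{large} if it has at least $\delta n/2$ vertices. Put $\kappa=\min(u/8,\delta/2)$ and fix a large $r$. Then fix $p_0\in(\ps-\eta_1,\ps)$ such that Lemma~\ref{lem:influence} holds and, by continuity and monotonicity, both conclusions of Lemma~\ref{lem:block} hold for all $p\ge p_0$. Choose $T_1$ such that they still hold when equilibrium on the tree is replaced by the dynamics run from $\emptyset$ for time $T_1$. Until \S\ref{sec:wirings}, let $p\in[p_0,p_1]$.

A \emph{node} is a directed edge of $G'$. Its \emph{block} is the tree formed by its nonbacktracking continuations of length $r$ in $G'$. Its \emph{children} are the last directed edges of these continuations. A node has at least $b^r/4$ children, since at most one deleted edge is nearby. Passing to the children means going down one \emph{layer}. A missing branch acts like a branch with no wired leaves, so Lemma~\ref{lem:block} applies to blocks.

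\begin{defn}
Let $\cM$ be a set of marked nodes. A node is $1$-bad if it has fewer than $\kappa b^r$ marked children. It is $(j+1)$-bad if it has at least $b^r/8$ children that are $j$-bad. A node that is not $j$-bad is $j$-good. Let $N_j$ be the number of $j$-bad nodes.
\end{defn}

Take some nodes whose $i$-layer trees are disjoint, and let $H$ be the edge set of these trees. A \emph{sweep} of $H$ runs the dynamics on one layer of blocks at a time, from the bottom up, for time $T_1$ each. Call the marked bottom nodes \emph{lit}. A higher node is lit if, after the sweep, open paths in its block join its head to the heads of two lit children.

\begin{lemma}\label{lem:sweep}
\begin{itemize}
\item[(1)] If $\cM$ contains all nodes with head in $\Xi$, then $N_1\le n/256$ and $N_{j+1}\le N_j/2$.
\item[(2)] Let $i\ge2$. Suppose that the top nodes are $i$-good, and that the heads of the marked bottom nodes lie in one component of $A\setminus H$. After a sweep from $A$, the indicators that the top nodes are lit dominate independent Bernoulli$(u)$ variables.
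\item[(3)] If the nodes $j$ layers below a node are distinct and are marked independently with probability $u$, then it is $j$-bad with probability at most $e^{-2^j}$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By (G3) and Chebyshev's inequality, $N_1\le4\rho_r^2\delta^{-2}dn+n^{o(1)}$. If $f$ is the indicator of the $j$-bad nodes, then $N_{j+1}\le64\|B^rf\|_2^2\le64(\rho_r^2+N_j/(dn))N_j$.

(2) When a layer is updated, the heads of the lit nodes just below it are connected outside it. So each block dominates a chain started from $\emptyset$ with its lit children wired. Given the lower layers, these chains are independent. Lemma~\ref{lem:block}(1) lights the $1$-good nodes with probability $u'$. For $j\ge2$, a $j$-good node has at least $b^r/8$ children that are $(j-1)$-good, so Lemma~\ref{lem:block}(2) applies inductively.

(3) These probabilities $\beta_j$ satisfy $\beta_1\le e^{-cb^r}$ and $\beta_{j+1}\le2^{b^r}\beta_j^{b^r/8}\le\beta_j^2$.
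\end{proof}

A sweep preserves equilibrium. So (2) also shows that for $i\ge2$,
\begin{equation}\label{eq:good-message}
\text{the head of an $i$-good node has message at least $y_0$ when the marked leaves are wired.}
\end{equation}

\subsection{The giant is unique and reaches every neighborhood}

We need connections that survive the resampling of a nearby tree. Put $L=\lfloor\sqrt{\log n}/(4r)\rfloor$. For a node $\vec f$, give every edge of $G$ the cost $2^{-L/2}$. For $0\le k<L$, add $2^{-k}$ to the cost of the edges in the blocks of the nodes $k$ layers below $\vec f$. Write $\|F\|_{\vec f}$ for the total cost of $F\subseteq E$. Call $\vec f$ \emph{$a$-anchored} in $A$ if its head lies in a large component of $A\setminus F$ whenever $\|F\|_{\vec f}<a$. This property is increasing in $A$. We record two facts.
\begin{itemize}
\item[(A1)] If the head of $\vec f$ is in $\Xi$ and $\|F\|_{\vec f}<1/2$, then its component in $\Xi\setminus F$ has more than $|\Xi|/2$ vertices. In particular $\vec f$ is $\frac12$-anchored.
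\item[(A2)] If $a\le1$ and open paths in the block of $\vec f$ lead to two $a$-anchored children $\vec f_1,\vec f_2$, then $\vec f$ is $(a-2^{-L/2})$-anchored.
\end{itemize}
For (A1), a path of degree-two vertices in $\Xi$ has at most $2/\gamma<r-2$ vertices. So $\Xi$ contains a tree below $\vec f$ with two children per node. At least $2^{L-1}$ of its $2^L$ endpoints remain joined to $\vec f$ after $F$ is deleted. Since $2^{L-1}>|F|/\gamma$, expansion gives the claim. For (A2), a set $F$ of cost below $1$ misses the block of $\vec f$, and $\|F\|_{\vec f_1}+\|F\|_{\vec f_2}\le2(1+2^{-L/2})\|F\|_{\vec f}$.

\begin{lemma}\label{lem:unique}
For each $\xi\in(0,\delta/2)$ there is $T$ such that, for $t\ge t_0+T$ and any fixed $F\subseteq E$ with $|F|\le e^{(\log\log n)^3}$, the following hold with probability at least $1-n^{-50}$.
\begin{itemize}
\item[(1)] $|X_t^+\setminus X_t^-|\le\xi n$.
\item[(2)] Each of $X_t^\pm\setminus F$ has exactly one large component, and any $\sqrt n$ of its other components have at most $\xi n$ vertices in total.
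\end{itemize}
\end{lemma}
\begin{proof}
Let $\vartheta$ and $\vartheta'$ be the limits in Lemma~\ref{lem:influence}(1) for the root being joined to $U$ and for a root edge being open. Take $\zeta\ll\xi$, then $k$ large, and then $j$ large, and put $R=k+rj$. Sample $N=\lceil\log^2n\rceil$ independent uniform vertices. Drop those within distance $\sqrt{\log n}$ of $F$, of a deleted edge, or of an earlier sample. During $[t-T,t]$, censor all updates outside the union $H$ of the $R$-balls around the remaining samples.

With probability at least $1-n^{-100}$, $X_{t-T}^-$ contains a graph $\Xi$ as in Lemma~\ref{lem:expander}. Mark the nodes with head in $\Xi$. By Lemma~\ref{lem:sweep}(1), at most $b^k2^{-j}n\le\zeta n$ vertices have a $j$-bad outward node at depth $k$. So, except with superpolynomially small probability, all but $3\zeta N$ samples remain and have no such node. By \eqref{eq:good-message}, the leaves in $\Xi$ of their balls are $k$-dense. By (A1), all these leaves lie in one component of $\Xi\setminus(H\cup F)$.

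The censored lower chain thus dominates independent chains on these balls with $k$-dense wirings. The censored upper chain is dominated by independent chains with all leaves wired. For large $T$, Lemma~\ref{lem:influence}(1) and Hoeffding's inequality give the following at time $t$, with probability $1-O(n^{-100})$.
\begin{itemize}
\item In the lower chain, a fraction $\vartheta-C\zeta$ of the samples lie in one component after $F$ is deleted. The average degree of the samples is at least $d\vartheta'-C\zeta$.
\item In the upper chain, a fraction at most $\vartheta+C\zeta$ of the samples lie in components larger than $d^{R+1}$. Their average degree is at most $d\vartheta'+C\zeta$.
\end{itemize}
These events are increasing and decreasing respectively, so by censoring the same bounds hold for $X_t^-$ and $X_t^+$. These configurations are independent of the samples. By Hoeffding's inequality and a union bound over components, the bounds hold with $V$ in place of the samples.

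This proves (1). It also shows that, apart from one component, the components of $X_t^\pm\setminus F$ larger than $d^{R+1}$ have total size at most $C\zeta n$. A large component exists by Lemma~\ref{lem:expander} at time $t$, and (2) follows.
\end{proof}

Put $J=\lceil2\log_2\log n\rceil$.

\begin{lemma}\label{lem:everywhere}
For $t\ge t_0+C\log n$, with probability at least $1-n^{-30}$, all nodes are $J$-good when the $\frac14$-anchored nodes of $X_t^-$ are marked.
\end{lemma}
\begin{proof}
Choose $i=O(J)$ with $b^{rJ}2^{J-i}\le e^{-J}$. Let $a_k=\frac12-k/\log^2n$ and $\tau_k=t_0+T+kiT_1$, with $T$ from Lemma~\ref{lem:unique}. Let $x_k=\Eb N_J$ when the $a_k$-anchored nodes of $X_{\tau_k}^-$ are marked.

Fix a node $\vec e$, and let $H$ consist of the $i$-layer trees of the nodes $J$ layers below it. Censor the dynamics during $[\tau_k,\tau_{k+1}]$ to a sweep of $H$. For a bottom node $\vec f$ we have $\|H\|_{\vec f}=|H|2^{-L/2}=o(\log^{-2}n)$. So a marked bottom node is $(a_k-o(\log^{-2}n))$-anchored in $X_{\tau_k}^-\setminus H$. Its head is in the large component, which is unique by Lemma~\ref{lem:unique}. By (A2), all lit nodes are $a_{k+1}$-anchored after the sweep.

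If the top nodes of $H$ were all $i$-good, Lemma~\ref{lem:sweep}(2) and (3) show that $\vec e$ is now $J$-bad with probability at most $e^{-\log^2n}$. Being $J$-bad is a decreasing event, so censoring applies. Summing over $\vec e$ and using (A1) and Lemma~\ref{lem:sweep}(1),
\[
x_{k+1}\le b^{rJ}2^{J-i}x_k+n^{-40}\le e^{-J}x_k+n^{-40}.
\]
Take $k=\lceil50\log n/J\rceil$. Later times follow by monotonicity.
\end{proof}

\subsection{Wirings through small components}\label{sec:wirings}

From now on put $\eta=(\ps-p_0)/2$, and let $p\in[\ps-\eta,p_1]$.

\begin{lemma}\label{lem:peierls}
There is $\delta_2>0$ and, for typical $G$, a function $\Psi\ge0$ with $\mu[\Psi]\le K$, such that for all $A,X\subseteq E$ the cyclic components of $A$ of size at most $\delta_2n$ have total size at most $\Psi(X)+C|A\triangle X|$.
\end{lemma}
\begin{proof}
We first claim that at parameter $p_0$, every edge $e$ is not a cut edge with equilibrium probability at least $u^2/2$. Take a pruning that contains $e$, and let $H$ consist of the $J$-layer trees of the two orientations of $e$. Let $t\to\infty$ in Lemmas~\ref{lem:unique} and~\ref{lem:everywhere}, with $F=H\cup\{e\}$. A sweep of $H$ preserves equilibrium and lights both orientations with probability at least $u^2-o(1)$. This proves the claim.

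Let $T$ be a connected subgraph, and let $F$ be the set of edges touching it. Let $\mathcal Z(x)$ be the expectation of $q^{\cyc}$ under percolation with parameter $x$ on $F$ and $\hp$ elsewhere. Let $\mu_x$ be the corresponding random-cluster measure. Russo's formula gives
\[
(\log\mathcal Z)'(x)\ge(1-1/q)\sum_{e\in F}\mu_x(e\text{ is not a cut edge}).
\]
For $x$ between $\hp(p_0)$ and $\hp$, the measure $\mu_x$ dominates the model at $p_0$, so the right side is at least $c|T|$. Hence
\[
\frac{\mu(T\text{ is a component})}{\pi(T\text{ is a component})}=q^{\cyc(T)}\frac{\mathcal Z(0)}{\mathcal Z(\hp)}\le q^{\cyc(T)}e^{-3c_3|T|}
\]
for some $c_3>0$. By (G1), this is at most $qe^{-2c_3|T|}$ if $|T|\le\delta_2n$ and $\delta_2$ is small.

Let $\Psi(X)$ be the sum of $|T|$ over the cyclic connected subgraphs $T$, of size at most $\delta_2n$, that become a component after changing $X$ on at most $\zeta|T|$ edges touching $T$. Changing one edge changes $\mu$ by a bounded factor. For small $\zeta$, the sum over all such changes therefore costs a factor at most $e^{c_3|T|}$. So
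\[
\mu[\Psi]\le q\sum_v\pi\big[e^{-c_3|T_v|};\,T_v\text{ is cyclic}\big].
\]
In the configuration model, $T_v$ is cyclic and of size at most $x$ with probability $O(x^2/n)$. The right side thus has bounded expectation, and it is at most $K$ for typical $G$. Finally, each relevant component $T$ of $A$ that is not counted in $\Psi(X)$ is touched by more than $\zeta|T|$ edges of $A\triangle X$.
\end{proof}

The \emph{$R$-ball} of $v$ consists of the edges with an endpoint at distance less than $R$ from $v$. Let $\mathcal X_R(A)$ be the set of vertices $x$ with the following property: $x$ is a leaf of some $R$-ball $H$ of $G$ that is a tree, and its component in $A\setminus H$ has size at most $\delta_2n/2$ and contains another leaf of $H$.

\begin{lemma}\label{lem:exceptional}
There is $C$ such that if $1\le R\le(\log\log n)^3$ and $\Psi(X)+|A\triangle X|\le ne^{-CR}$, then
\[
|\mathcal X_R(A)|\le C\big(\Psi(X)+|A\triangle X|\big)+e^{CR}K .
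\]
\end{lemma}
\begin{proof}
Let $C'$ be large and put $n'=ne^{-C'R}$. We grow a graph $\Theta$, starting from the empty graph. While $|\Theta|\le n'$ and some $x\in\mathcal X_R(A)$ is outside $\Theta$, take its ball $H$ and its component $T$ in $A\setminus H$. Suppose $T$ contains $k\ge1$ leaves of $H$ that are not yet in $\Theta$. Add $T$ and the paths in $H$ from these leaves to the center. If $k=1$, also add the path from one other leaf in $T$.

Of the edges of $H$ at the new leaves, $\max(k-1,1)$ can be deleted without disconnecting the added graph. These edges were not in $\Theta$, so $\cyc(\Theta)$ grows by at least $k/2$. The added paths have at most $2k(R+1)$ vertices. Hence all the paths together have at most $4(R+1)\cyc(\Theta)$ vertices. Every component of $\Theta$ contains a cycle. Before the last step, (G1) and (G2) therefore give
\[
\cyc(\Theta)\le\frac{C|\Theta|}{C'R}+Kd^{C'R}.
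\]
Including the last step, the paths have at most $(C/C')|\Theta|+e^{C''R}K$ vertices, where only $C''$ depends on $C'$.

At a vertex of $\Theta$ that lies on no added path, the edges of $\Theta$ are exactly the open edges. So changing $A$ only at the vertices of the paths turns the components of $\Theta$ into cyclic components of the configuration. Since $|\Theta|\le\delta_2n$, Lemma~\ref{lem:peierls} gives, for large $C'$,
\[
|\Theta|\le\Psi(X)+C|A\triangle X|+\tfrac12|\Theta|+Ce^{C''R}K .
\]
If the constant in the hypothesis is large enough, this implies $|\Theta|<n'$. So the construction stopped because $\Theta$ contains $\mathcal X_R(A)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:contraction}}

For a directed edge $\vec f$ of $G$, let $g_{\vec f}(A)$ indicate that its head lies in a large component of $A\setminus\{f\}$. We bound the nonincreasing quantity
\[
\widetilde D_t=D_t+\sum_{\vec f}\Eb\big[g_{\vec f}(X_t^+)-g_{\vec f}(X_t^-)\big]\le2dn .
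\]

For $v\in V$, let $G_v$ be a pruning that deletes from each short cycle an edge farthest from $v$. Let $j_0$ be a large constant. For $j_0\le j\le J$ put $R_j=rj(j+1)/2$, and let $H_j=H_j(v)$ be the $R_j$-ball of $v$ in $G_v$, which is a tree. Call $v$ \emph{$j$-plain} if its $R_j$-ball in $G$ is a tree; that ball then equals $H_j$. By (G2), all but $e^{CR_j}K$ vertices are $j$-plain. Below, $C$ does not depend on $j_0$, while $C'$ may.

A vertex of $H_j$ is \emph{attached} if it lies in a large component of $A\setminus H_j$. Mark the outward nodes at depth $R_j$ whose heads are attached. Let $\mathcal B_j$ be the decreasing event that some outward node at depth $R_j-rj$ is $j$-bad. Let $\phi_j(A)$ be the total number of open edges of $H_j$, attached vertices, and pairs of vertices of $H_j$ connected in $A\setminus H_j$. This function is increasing and bounded by $M_j=e^{CR_j}$. Put
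\[
\mathcal D_j=\{\phi_j(X_t^-)\ne\phi_j(X_t^+)\},\qquad a_j(t)=\sum_v\Pb\big(X_t^-\in\mathcal B_j,\ \mathcal D_j\big).
\]

All times below exceed $t_0+C\log n$. We work on the event that Lemma~\ref{lem:unique} holds for every $F=H_j(v)$, with a small $\xi\le\delta_2/2$ that may depend on $j_0$. It fails with probability at most $n^{-48}$. Suppose that $\mathcal D_j$ fails and that from time $t$ we update only $H_j$. Then the two chains agree on $H_j$ forever. After deleting any subset of $H_j$, they also agree on which vertices of $H_j$ are connected and which lie in large components, since the small exterior components cannot add up to a large one. We call this \emph{local agreement}.

\medskip\noindent\textbf{Step 1: differences at the boundary.} Let $v$ be $j$-plain. Let $U^-$ be the set of leaves of $H_j$ attached in $X_t^-$. Let $U^+$ be the set of leaves that are attached in $X_t^+$ or are connected to another leaf in $X_t^+\setminus H_j$. Both induced boundary conditions lie between the wiring of $U^-$ and the wiring of $U^+$.

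A leaf in $U^+\setminus U^-$ belongs to $\mathcal X_{R_j}(X_t^-)\cup\mathcal X_{R_j}(X_t^+)$, or else the edge $\vec f$ of $H_j$ pointing to it has $g_{\vec f}(X_t^+)>g_{\vec f}(X_t^-)$. Lemma~\ref{lem:exceptional}, with $X$ the stationary chain $X_t$, and Markov's inequality for $\Psi$ give
\[
\Eb|\mathcal X_{R_j}(X_t^\pm)|\le CD_t+e^{CR_j}K+n\,\Pb\big(|X_t^+\setminus X_t^-|>\tfrac12ne^{-CR_j}\big).
\]
The last term is at most $2e^{CR_j}D_t$. For $j=j_0$ it is at most $1$, by Lemma~\ref{lem:unique}(1). A vertex is a leaf of at most $db^{R_j}$ balls. Also, $\mathcal D_j$ requires $U^+\ne U^-$ or a disagreement in $H_j$. Therefore, with $R=R_{j_0}$,
\begin{equation}\label{eq:boundary}
\sum_{v\ j_0\text{-plain}}\Eb|U^+\setminus U^-|\le Cb^R\widetilde D_t+C'K,\qquad\sum_v\Pb(\mathcal D_j)\le e^{CR_j}(\widetilde D_t+K).
\end{equation}

\medskip\noindent\textbf{Step 2: disagreements near bad boundaries.} The function $\psi_j=(M_j-\phi_j)\one_{\mathcal B_j}$ is decreasing. For $A^-\subseteq A^+$, the difference $\psi_j(A^-)-\psi_j(A^+)$ lies in $[1,M_j]$ if $A^-\in\mathcal B_j$ and $\phi_j(A^-)\ne\phi_j(A^+)$. Otherwise it is zero. So we can bound $a_j$ by censoring, at the cost of a factor $M_j$.

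From time $t$, censor to a sweep of $H_{j+1}\setminus H_j$, which has $j+1$ layers. If $\mathcal D_{j+1}$ fails, local agreement makes the final difference in $\psi_j$ zero. If $X_t^-\notin\mathcal B_{j+1}$, Lemma~\ref{lem:sweep}(2) applies, and the heads of the lit nodes at depth $R_j$ become attached for $H_j$. By Lemma~\ref{lem:sweep}(3), the lower chain then ends in $\mathcal B_j$ with conditional probability at most $M_je^{-2^j}$. With \eqref{eq:boundary}, this gives
\[
a_j\big(t+(j+1)T_1\big)\le e^{Cj^2}\big[a_{j+1}(t)+e^{-2^j}(\widetilde D_t+K)+n^{-40}\big].
\]
Anchored nodes at depth $R_J$ have attached heads, because $|H_J|2^{-L/2}=o(1)$. So Lemma~\ref{lem:everywhere} gives $a_J\le n^{-29}$. Iterating, and using that $\widetilde D$ is nonincreasing,
\begin{equation}\label{eq:bad}
a_{j_0}(t)\le\sum_{j=j_0}^{J-1}e^{Cj^3-2^j}\widetilde D_{t-T_1(j+1)^2}+C'K .
\end{equation}

\medskip\noindent\textbf{Step 3: the smallest scale.} Let
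\[
\Phi_v(A)=\sum_{w\sim v}\big(\tfrac12\one_{vw\in A}+g_{(v,w)}(A)\big).
\]
This function is increasing, and $\widetilde D_t=\sum_v\Eb[\Phi_v(X_t^+)-\Phi_v(X_t^-)]$. For a $j_0$-plain $v$, censor to $H_{j_0}$ during $[t,t+T_2]$. Here $T_2$ is so large that the chain on this tree gets within $\zeta$ of equilibrium from every state and under every boundary condition.

If $\mathcal D_{j_0}$ fails, the final difference in $\Phi_v$ is zero by local agreement. It is always at most $2d$. Suppose $X_t^-\notin\mathcal B_{j_0}$. Then $U^-$ is $(R-rj_0)$-dense by \eqref{eq:good-message}. Enclose the two censored chains between the chains with $U^-$ wired and with $U^+$ wired. In the lower chain, $g_{(v,w)}=1$ if $w$ is joined to $U^-$ inside its subtree. In the upper chain, $g_{(v,w)}=0$ unless $w$ is joined to $U^+$ inside its subtree. Applying Lemma~\ref{lem:influence}(2) one leaf at a time bounds the expected difference by $C(\sigma/b)^{R-rj_0}|U^+\setminus U^-|+C\zeta$. By \eqref{eq:boundary},
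\[
\widetilde D_{t+T_2}\le\big(Cb^{rj_0}\sigma^{R-rj_0}+\zeta e^{CR}\big)\widetilde D_t+2d\,a_{j_0}(t)+C'K .
\]
Since $R$ is quadratic in $j_0$, we can choose $j_0$ and then $\zeta$ so that the first coefficient is at most $1/4$. By \eqref{eq:bad}, for all $t\ge t_2:=t_0+C'\log n$,
\[
\widetilde D_{t+T_2}\le\tfrac14\widetilde D_t+\sum_{j=j_0}^{J-1}e^{Cj^3-2^j}\widetilde D_{t-T_1(j+1)^2}+C'K .
\]
We also take $j_0$ so large that $\sum_{j\ge j_0}e^{Cj^3-2^j+T_1(j+1)^2}\le1/4$. Choose $\lambda\in(0,1]$ with $e^{\lambda T_2}\le2$. The bound
\[
\widetilde D_t\le2dn\,e^{-\lambda(t-t_2-T_2)}+2C'K
\]
is trivial for $t\le t_2+T_2$, and the previous inequality extends it to all $t$ by induction. Since $D_t\le\widetilde D_t$, Proposition~\ref{prop:contraction} follows. \qed

\end{document}
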